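# A Counting Proof of the Perturbed Expected Utility Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Mononen (2026) show that branch cancellation, within-tree dominance, and continuity split the value of a lottery into branch utilities and a perturbation determined by its probability tree. We give a short, self-contained proof of this theorem. Replacing the prize on one branch induces an increasing map between intervals of indifference classes, and replacements on different branches commute. Counting small replacements then produces a utility function on all lotteries at once. No additive representation theorem, uniqueness theorem, or calibration across trees is needed. The same counting lemma also proves their support size characterization.

## 1 Introduction

A decision maker who cares about complexity may rank two lotteries with equal expected utility differently. Dong and Mononen (2026) model this by *perturbed expected utility*,
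$$V(P)=\sum_x P(x)u(x)-c(P),$$
where $c$ sees the probabilities of the branches but not their prizes. Their main theorem derives this form for branches of probability at most $1/2$ and describes exactly what can happen on a larger branch. One further axiom gives the form for every lottery.

The difficulty lies in putting different probability trees on one cardinal scale. Their proof imports such a scale, for lotteries with at least four prizes, from the axiomatization of separable prospect theory in Mononen (2026a). Separate limiting arguments then establish continuity in probabilities and reach the lotteries with fewer prizes. We construct the scale directly.

For the idea, take a lottery that pays $x$ with probability $p$ and change that prize to a new prize $y$. Under *branch cancellation*, the indifference class of the result depends only on the indifference class we started from, whatever the rest of the tree looks like. The replacement is therefore a map on indifference classes. Now use a replacement on a branch of probability $1/n$ as a ruler, and count the steps it takes to get from one class to a better one. Any other replacement commutes with the ruler and so preserves this count. As $n$ grows, the normalized counts converge to differences of a utility function $V$, and each replacement adds a constant to $V$. These constants give the branch utilities. What remains of $V$ is unaffected by prizes, so it is a function of the tree.

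The construction treats all support sizes alike. It also gives each branch utility as a difference of two values of $V$, which makes its continuity immediate. Beyond elementary analysis, the proof uses no outside result. Table 1 lists the steps.

**Table 1.** Roadmap of the proof of Theorem 1.

| Ingredient | Conclusion | Result |
|---|---|---|
| Counting steps | Maps that commute with fine rulers are translations | Lemma 5 |
| Branch cancellation, monotonicity, mixture continuity | Each prize replacement adds a constant to $V$ | Lemma 6 |
| + Prize continuity | $V(P)=\sum_x v(P(x),x)-c(P)$, with the required continuity | Lemma 7 |
| + Within-tree dominance | $v(p,x)=pu(x)$ for $p<1/2$ | Lemma 8 |

Section 1.1 credits earlier work and Section 2 fixes notation. Section 3 states the main theorem, Section 4 turns to support size, and Section 5 concludes. The appendix proves both directions of every statement.

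### 1.1 Related Literature

The axioms and characterizations below are due to Dong and Mononen (2026), and we know of no earlier proofs other than theirs. Their main theorem rests on Mononen (2026a). Their support size theorem, which concerns the model of Puri (2025), uses a fixed-tree additive representation and a local-to-global theorem from Mononen (2026b). Our counting argument replaces all three inputs.

Once the scale exists, we keep several of Dong and Mononen's devices. These are the four-branch comparison in Lemma 8, the treatment of dominance on a branch of probability above $1/2$, and, in Appendix B, the use of two free branches and of averages over permutations. The observation that cancellation and stochastic dominance force linearity in probabilities appears earlier in Mononen (2023).

The classical route to additive utility is Debreu (1960). It concerns product sets, whereas the prizes on a tree must be distinct, and additivity on subsets of products takes additional care (Chateauneuf and Wakker 1993). Working with indifference classes avoids this issue.

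Measurement by counting goes back to Hölder (1901). It underlies the standard sequences of Krantz et al. (1971), and ratios of counts also drive the construction of Haar (1933). That commuting monotone maps become translations after rescaling is familiar from the permutability equation (Aczél 1966; Falmagne 2012), where all the maps have one common domain. Lemma 5 adapts this classical idea to maps with different domains. Our contribution is to apply it to prize replacements across all trees, using convexity of sets of lotteries to control the domains.

## 2 Setting

Prizes lie in a nonempty open interval $X\subseteq\mathbb R$. A lottery is a finitely supported probability distribution on $X$, and $\succsim$ is a relation on the set $\Delta(X)$ of lotteries. We write $\delta_x$ for the sure prize $x$, $\operatorname{supp}P$ for the support of $P$, and $F_P$ for its distribution function. Lotteries are mixed as measures, so branches with equal prizes merge. Sums over prizes run over the support.

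**Definition.** The *tree* of a lottery $P$ is the multiset of its positive probabilities $P(x)$.

We say that $P$ *strictly dominates* $Q$ if $F_P\le F_Q$ and $P\ne Q$. This is strict first-order stochastic dominance (FOSD).

## 3 Perturbed Expected Utility

**Definition.** A *perturbation function* is a map $c:\Delta(X)\to\mathbb R$ that depends only on the tree and vanishes at sure prizes. It is *linearly continuous* if $c(\alpha P+(1-\alpha)Q)\to c(P)$ as $\alpha\uparrow1$, for all $P,Q$.

We keep the axiom numbers of Dong and Mononen (2026).

**Axiom 1 (Weak Order).** The relation $\succsim$ is transitive and complete.

**Axiom 2 (Within-Tree Prize Continuity).** Let $P_n\to P$ weakly, where every $P_n$ has the tree of $P$. If $P_n\succsim Q$ for all $n$, then $P\succsim Q$. The same holds with $\precsim$ in place of $\succsim$.

**Axiom 3 (Mixture Continuity).** For any $P,Q,R$, the weights $\alpha\in[0,1]$ with $\alpha P+(1-\alpha)Q\succsim R$ form a closed set. The same holds with $\precsim$ in place of $\succsim$.

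**Axiom 4 (Within-Tree Strict FOSD).** $P\succ Q$ whenever $P$ strictly dominates $Q$ and their trees agree.

**Axiom 5 (Branch Cancellation).** If $p\in(0,1)$ and neither $x$ nor $y$ is a prize of $P$ or $Q$, then
$$p\delta_x+(1-p)P\succsim p\delta_x+(1-p)Q\iff p\delta_y+(1-p)P\succsim p\delta_y+(1-p)Q.$$

**Theorem 1 (Dong and Mononen 2026, Theorem 1).** Axioms 1–5 hold iff $\succsim$ is represented by
$$V(P)=\sum_{x}v(P(x),x)-c(P),\tag{1}$$
where $c$ is a linearly continuous perturbation function and $v:[0,1]\times X\to\mathbb R$ has the following properties:

1. every $v(\cdot,x)$ is continuous, and $v(p,\cdot)$ is continuous and strictly increasing when $p>0$;
2. $v(p,\cdot)=2p\,v(1/2,\cdot)$ when $0\le p\le1/2$;
3. $v(p,\cdot)-v(1-p,\cdot)$ is strictly increasing when $p>1/2$.

The next axiom removes the exception for large branches.

**Axiom 6 (Restricted Common Downscaling).** Suppose $P\succsim Q$, their trees agree, and $z$ is a prize of neither. Then $\alpha P+(1-\alpha)\delta_z\succsim\alpha Q+(1-\alpha)\delta_z$ for every $\alpha\in(0,1)$.

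**Proposition 2 (Dong and Mononen 2026, Proposition 2).** Axioms 1–6 hold iff $\succsim$ is represented by $\sum_xP(x)u(x)-c(P)$, with $u$ continuous and strictly increasing and $c$ a linearly continuous perturbation function.

### 3.1 The Role of Branch Cancellation

To separate the tree from the prizes, we need only the following consequence of Axiom 4.

**Axiom 4′ (Single Prize Monotonicity).** If $x>y$ are not prizes of $P$ and $p\in(0,1]$, then $p\delta_x+(1-p)P\succ p\delta_y+(1-p)P$.

**Proposition 3 (Dong and Mononen 2026, Proposition 3).** Axioms 1–3, 4′, and 5 hold iff $\succsim$ is represented by (1), where $c$ is a linearly continuous perturbation function, $v$ has property 1, and $v(0,\cdot)=0$.

We have made the condition $v(0,\cdot)=0$ explicit. Without it, $v(p,x)=px+1$ and $c=0$ would be allowed, and they violate Axiom 3. In Theorem 1 the condition is part of property 2.

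## 4 Support Size Representation

A cost that depends on the number of prizes may jump when a new prize appears, so Axiom 3 is now dropped. The counting lemma still applies under the first of the following two axioms.

**Axiom 7 (Unboundedness).** Given $P,Q$ and $\alpha\in[0,1)$, some prizes $x,y$ satisfy
$$\alpha P+(1-\alpha)\delta_x\succ Q\succ\alpha P+(1-\alpha)\delta_y.$$

**Axiom 8 (Same-Support Independence).** If $\operatorname{supp}P=\operatorname{supp}Q$, then for every $R$ and $\alpha\in(0,1)$,
$$P\succsim Q\iff\alpha P+(1-\alpha)R\succsim\alpha Q+(1-\alpha)R.$$

**Theorem 4 (Dong and Mononen 2026, Theorem 5).** Axioms 1, 2, 4, 5, 7, and 8 hold iff there are continuous strictly increasing surjections $u:X\to\mathbb R$ and $\varphi:\mathbb R\to\mathbb R$, and a function $\kappa:\mathbb N\to\mathbb R$, such that $\succsim$ is represented by
$$V(P)=\begin{cases}\sum_xP(x)u(x)-\kappa(|\operatorname{supp}P|)&\text{if }|\operatorname{supp}P|>1,\\ \varphi(u(x))&\text{if }P=\delta_x.\end{cases}$$

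The original proof establishes and uses surjectivity of $u$ and $\varphi$. We include it in the statement because Axiom 7 requires it.

## 5 Conclusion

Branch cancellation lets prize replacements act on indifference classes without reference to a tree. Since the replacements commute, a single utility scale turns all of them into translations, and the cost of complexity is the part of utility that they leave unchanged. Dominance, downscaling, and same-support independence then each restrict the resulting functions through a short calculation.

---

# Appendix to "A Counting Proof of the Perturbed Expected Utility Theorem"

We give linear orders the order topology. Connected subsets are then intervals. In a connected linear order, some point lies strictly between any two distinct points, and bounded increasing sequences converge. A *segment* is an interval $[a,b]$ with $a<b$. A *shift* is an increasing bijection between two intervals. Every shift is continuous.

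Under Axiom 1, call the indifference class $[P]$ the *level* of $P$, and let $L$ be the linearly ordered set of levels. Axiom 3 makes the level continuous along mixtures. Axiom 2 makes it continuous in the distinct prizes on a fixed tree.

For $p\in(0,1)$ and distinct prizes $x,y$, consider the convex set
$$A(p,x,y)=\{P\in\Delta(X):P(x)=p,\ P(y)=0\}.$$
By Axiom 5, the formula
$$T_{p,x,y}[P]=[P+p(\delta_y-\delta_x)],\qquad P\in A(p,x,y),$$
defines an increasing bijection from the levels of $A(p,x,y)$ onto those of $A(p,y,x)$. We call it a *replacement map*. A *scale* is a continuous strictly increasing function $V:L\to\mathbb R$ such that $V\circ T-V$ is constant for each replacement map $T$. We write $V(P)$ for $V([P])$.

## A Proof of Theorem 1 and Propositions 2 and 3

**Lemma 5.** Let $L$ be a connected linear order without endpoints. Let $(f_n)$ be shifts with $f_n(a)>a$ wherever $f_n$ is defined. Suppose that, for each $a\in L$, $f_n(a)$ is defined for large $n$ and converges to $a$.

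Call a shift $g$ *compatible* if, for each segment $I$ in the interior of its domain, $g\circ f_n$ and $f_n\circ g$ are defined and equal on $I$ for all large $n$. If every $f_m$ is compatible, then there is a continuous strictly increasing $V:L\to\mathbb R$ such that $V\circ g-V$ is constant for each compatible $g$.

*Proof. Step 1: Count steps.* Let $I=[a,b]$ be a segment. For large $n$ the domain of $f_n$ contains $a$ and $b$, and hence $I$. Let $N_n(I)$ be the number of points of the orbit $a,f_n(a),f_n^2(a),\dots$ in $[a,b)$. It is finite, since otherwise the orbit would converge to a fixed point of $f_n$.

An orbit that starts at or below $a$ has a first point $a'\ge a$, and $a\le a'<f_n(a)$. Since $f_n$ is increasing, the orbits of $a$ and $a'$ alternate. Therefore
$$\text{such an orbit has }N_n(I)-1\text{ or }N_n(I)\text{ points in }[a,b).\tag{A.1}$$
For adjacent segments $I$ and $I'$, this gives
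$$N_n(I)+N_n(I')-1\le N_n(I\cup I')\le N_n(I)+N_n(I').\tag{A.2}$$
In particular, counts are monotone under inclusion.

Because $f_n(a)\to a$, every segment eventually has count at least two. Cutting $I$ into arbitrarily many segments and using (A.2), we obtain $N_n(I)\to\infty$.

If $g$ is compatible and $I$ lies in the interior of its domain, then for large $n$ it maps the orbit of $a$, through its first point at or above $b$, to the orbit of $g(a)$. Hence
$$N_n(gI)=N_n(I)\quad\text{for all large }n.\tag{A.3}$$

*Step 2: Ratios of counts converge.* Fix a segment $J$ as the unit. Given $I$, choose a segment $H\supseteq I\cup J$. Take $m$ so large that $H$ lies in the interior of the domain of $f_m$ and $N_m(I),N_m(J)\ge3$.

The $f_m$-orbit of $\min H$ marks off finitely many consecutive segments that cover $H$, which we call cells. Each cell except the last lies in $H$, and $f_m$ maps it onto the next. By (A.3), for large $n$ all the cells have the same count $e_n$ under $N_n$. Step 1 gives $e_n\to\infty$.

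By (A.1), $I$ contains $N_m(I)-2$ consecutive cells and is covered by at most $N_m(I)+1$ consecutive cells. So (A.2) yields
$$(N_m(I)-2)(e_n-1)\le N_n(I)\le(N_m(I)+1)e_n,\tag{A.4}$$
and likewise for $J$. Dividing and letting $n\to\infty$,
$$\frac{N_m(I)-2}{N_m(J)+1}\le\liminf_n\frac{N_n(I)}{N_n(J)}\le\limsup_n\frac{N_n(I)}{N_n(J)}\le\frac{N_m(I)+1}{N_m(J)-2}.$$
The outer terms are positive and finite, and their ratio tends to one as $m\to\infty$. Thus $\lambda(I)=\lim_nN_n(I)/N_n(J)$ exists in $(0,\infty)$.

*Step 3: Define $V$.* By (A.2), $\lambda$ is additive over adjacent segments. Hence there is a strictly increasing $V$ with $V(b)-V(a)=\lambda([a,b])$ for all $a<b$.

By (A.4) for $J$, each cell has $\lambda$-length at most $1/(N_m(J)-2)$. Every segment is therefore covered by finitely many segments of arbitrarily small length. So $V$ has no jumps and is continuous.

For compatible $g$, (A.3) gives $V(g(b))-V(g(a))=V(b)-V(a)$ in the interior of the domain. Continuity extends this to the whole domain. ∎

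**Lemma 6.** Under Axioms 1, 3, 4′, and 5, a scale exists.

*Proof.* By Axiom 3, the levels of any convex set of lotteries form a connected set. So $L$ is connected and every replacement map is a shift. Since $X$ is open, Axiom 4′ shows that $L$ has no endpoints.

Choose prizes $z_n<z_n'$ for $n\ge2$, all different and all in one compact interval $K\subset X$. Put $f_n=T_{1/n,z_n,z_n'}$. Axiom 4′ gives $f_n(a)>a$. We check the other hypotheses of Lemma 5.

Given a lottery $P$, pick any $w\in\operatorname{supp}P$ and set
$$P_n(z)=P+\tfrac1n(\delta_z-\delta_w),$$
which is a lottery for large $n$. For fixed $z$, Axiom 3 gives $[P_n(z)]\to[P]$. Take prizes $z^-<\min K$ and $z^+>\max K$ outside $\operatorname{supp}P$. For large $n$, the prizes $z_n,z_n'$ also lie outside $\operatorname{supp}P$, so
$$P_n(z^-)\prec P_n(z_n)\prec P_n(z_n')\prec P_n(z^+).$$
Consequently,
$$[P_n(z_n)]\to[P]\quad\text{and}\quad f_n[P_n(z_n)]=[P_n(z_n')]\to[P].\tag{A.5}$$

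Fix $a\in L$ and any $P,Q$ with $[P]<a<[Q]$. For large $n$, $a$ lies strictly between $[P_n(z_n)]$ and $[Q_n(z_n)]$. It therefore belongs to the domain of $f_n$, and $a<f_n(a)<[Q_n(z_n')]$. The last term tends to $[Q]$, which is an arbitrary level above $a$. Hence $f_n(a)\to a$.

Finally, let $I$ be a segment in the interior of the domain of $T_{p,x,y}$. Choose $P,Q\in A(p,x,y)$ with $[P]<\min I$ and $[Q]>\max I$. Since $p<1$, we can take $w\ne x$ for each of them. For large $n$ the four prizes $x,y,z_n,z_n'$ are distinct, and $P_n(z_n)$ and $Q_n(z_n)$ belong to the convex set
$$A(p,x,y)\cap A(1/n,z_n,z_n').$$
By (A.5), their levels eventually lie on opposite sides of $I$. Every level in $I$ is then attained in this set. For a lottery in this set, the two replacements concern different branches and can be made in either order, with the same result.

Thus every replacement map, including each $f_m$, is compatible. Lemma 5 provides the scale. ∎

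**Lemma 7.** Assume Axioms 1, 2, 4′, and 5. Let $V$ be a scale, normalized by $V(\delta_{x^0})=0$ for a fixed $x^0\in X$. Then $V$ has the form (1), where $c$ is a perturbation function, $v(0,\cdot)=0$, $v(\cdot,x^0)=0$, and $v(p,\cdot)$ is continuous and strictly increasing for $p>0$. If Axiom 3 also holds, then each $v(\cdot,x)$ is continuous and $c$ is linearly continuous.

*Proof.* For $p\in[0,1]$ and any $z\notin\{x,x^0\}$, put
$$v(p,x)=V\big(p\delta_x+(1-p)\delta_z\big)-V\big(p\delta_{x^0}+(1-p)\delta_z\big).\tag{A.6}$$
Because $V$ is a scale, the choice of $z$ does not matter. Clearly $v(0,\cdot)=0$ and $v(\cdot,x^0)=0$. A single $z$ serves for any two given prizes, or for all prizes near a given one. Axioms 4′ and 2 therefore make $v(p,\cdot)$ strictly increasing and continuous for $p>0$. Using a single $z$ also shows that the constant added by $T_{p,x,y}$ is $v(p,y)-v(p,x)$.

Define $c(P)=\sum_xv(P(x),x)-V(P)$. Since $v(1,x)=V(\delta_x)$, we have $c(\delta_x)=0$. By the preceding paragraph, $c$ is unchanged when one prize of a lottery is replaced by a new prize. Two lotteries with the same tree can both be turned, one prize at a time, into the same lottery with entirely new prizes. So $c$ depends only on the tree.

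Under Axiom 3, $V$ is continuous along mixtures, and (A.6) is continuous in $p$. Because $v(0,\cdot)=0$, the sum in (1) is continuous along mixtures as well. Hence so is $c$. ∎

**Lemma 8.** In the setting of Lemma 7, assume Axiom 4 and put $u=4v(1/4,\cdot)$. Then $v(p,\cdot)=pu$ for $0\le p<1/2$. Axiom 3 is not required.

*Proof.* The claim is clear at $x^0$ and at $p=0$. Fix $x\ne x^0$, $z\notin\{x,x^0\}$, and $r,s>0$ with $p=r+s<1/2$. Let
$$\begin{aligned}P_\varepsilon&=p\delta_x+r\delta_{x^0+\varepsilon}+s\delta_{x^0+2\varepsilon}+(1-2p)\delta_z,\\ Q_\varepsilon&=p\delta_{x^0}+r\delta_{x-\varepsilon}+s\delta_{x-2\varepsilon}+(1-2p)\delta_z.\end{aligned}$$
For small $\varepsilon\ne0$ these lotteries have the same tree. Since $P_0=Q_0$, the first strictly dominates the second when $\varepsilon>0$, and the reverse holds when $\varepsilon<0$. So $V(P_\varepsilon)-V(Q_\varepsilon)$ has the sign of $\varepsilon$. Its limit from either side is $v(r+s,x)-v(r,x)-v(s,x)$, which must therefore vanish.

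Thus $v(\cdot,x)$ is additive on $(0,1/2)$, and $v(p,x)=pu(x)$ for rational $p$ in this interval. The function has the constant sign of $x-x^0$, so additivity also makes it monotone. The equality extends to all $p\in(0,1/2)$. ∎

*Proof of Proposition 3.* Lemmas 6 and 7 derive the representation from the axioms.

Conversely, assume the representation. Axioms 1 and 4′ are immediate. In Axiom 5, passing from $x$ to $y$ preserves both trees and adds $v(p,y)-v(p,x)$ to both values.

For Axiom 3, the sum in (1) is continuous along mixtures because each $v(\cdot,x)$ is continuous and vanishes at zero. Linear continuity, applied at $\alpha P+(1-\alpha)Q$ in the directions of $P$ and of $Q$, gives the same for $c$.

For Axiom 2, surround the $k$ prizes of $P$ by arbitrarily small disjoint open intervals. By weak convergence, each interval eventually contains exactly one of the $k$ prizes of $P_n$, and its probability converges to the corresponding probability in $P$. A fixed tree offers only finitely many probabilities, so the two are eventually equal. The prizes thus converge branch by branch, and $V(P_n)\to V(P)$. ∎

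*Proof of Theorem 1.* Assume Axioms 1–5. Lemmas 6 and 7 give (1) and property 1. Lemma 8 and continuity at $p=1/2$ give property 2.

For $p>1/2$, write $d_p=v(p,\cdot)-v(1-p,\cdot)$. If $x>y$, then $p\delta_x+(1-p)\delta_y$ strictly dominates $p\delta_y+(1-p)\delta_x$ and has the same tree. Hence $d_p(x)>d_p(y)$, which is property 3.

Conversely, assume the representation. By Proposition 3, only Axiom 4 remains to be checked. Put $u=2v(1/2,\cdot)$, and let $P$ strictly dominate $Q$ on a common tree. Summation by parts gives
$$D:=\sum_xP(x)u(x)-\sum_xQ(x)u(x)=\int(F_Q-F_P)\,du>0.$$
If no branch has probability above $1/2$, then $V(P)-V(Q)=D>0$.

Otherwise a unique branch has probability $p>1/2$. Say it pays $x$ in $P$ and $y$ in $Q$. Then $x\ge y$, since $x<y$ would give $F_P(x)\ge p>1-p\ge F_Q(x)$. Using $v(p,\cdot)=pu-(2p-1)u+d_p$, we get
$$V(P)-V(Q)=\big[D-(2p-1)(u(x)-u(y))\big]+\big[d_p(x)-d_p(y)\big].$$
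If $x=y$, this equals $D>0$. If $x>y$, the second bracket is positive. The first is nonnegative because $F_Q\ge p$ and $F_P\le1-p$ on $[y,x)$. In both cases $P\succ Q$. ∎

*Proof of Proposition 2.* Assume Axioms 1–6 and take $v$ and $u$ from Lemmas 7 and 8. Fix $p\in(1/2,1)$, $q=1-p$, and distinct prizes $x,s$. Since $u$ is continuous and strictly increasing, each $y$ near $x$ has a prize $t$ near $s$ with
$$v(p,x)+qu(s)=v(p,y)+qu(t).$$
That is, $p\delta_x+q\delta_s\sim p\delta_y+q\delta_t$. Apply Axiom 6 in both directions, with $\alpha=1/2$ and a new prize. The resulting lotteries are indifferent, share a tree, and have no probability above $1/2$. Therefore
$$pu(x)+qu(s)=pu(y)+qu(t).$$
Subtracting shows that $v(p,\cdot)-pu$ is locally constant on $X$. It vanishes at $x^0$, and hence everywhere. Continuity in $p$ covers $p=1$.

Conversely, $v(p,x)=pu(x)$ has properties 1–3, so Axioms 1–5 hold. The mixing in Axiom 6 keeps the two trees equal to each other and multiplies the difference in value by $\alpha$. ∎

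## B Proof of Theorem 4

*Proof.* Assume Axioms 1, 2, 4, 5, 7, and 8.

*Step 1: A scale exists.* The map $x\mapsto[\delta_x]$ is continuous and strictly increasing. Its image is an interval that, by Axiom 7, is unbounded in $L$ in both directions. So $L$ is order isomorphic to $X$.

Let $Z\subset X$ be finite and nonempty, and let $\mu$ be a measure on $Z$ of mass $1-2q<1$. We claim that every level is attained by a lottery agreeing with $\mu$ on $Z$. Consider the lotteries
$$\mu+q\delta_s+q\delta_t,\qquad s<\min Z,\quad t>\max Z.$$
Their levels form an interval by Axiom 2. For fixed $s$, Axiom 7 makes the level unbounded above as $t$ ranges over all of $X$. This remains true after discarding the finitely many $t\in Z\cup\{s\}$, and then, by Axiom 4′, after restricting to $t>\max Z$. Varying $s$ gives unboundedness below. The interval is therefore $L$, as claimed.

Taking $Z=\{x,y\}$ shows that each replacement map is a bijection of $L$. Taking $Z=\{x,y,x',y'\}$ and $\mu=p\delta_x+p'\delta_{x'}$ shows that $T_{p,x,y}$ and $T_{p',x',y'}$ commute on all of $L$, provided the four prizes are distinct and $p+p'<1$.

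Let $(a_i)$ be a dense sequence in $L$. By Axiom 2, $T_{p,z,z'}(a)\to a$ as $z'\downarrow z$, for each $a$. We can therefore choose prizes $z_n<z_n'$ for $n\ge2$, all different, such that $f_n=T_{1/n,z_n,z_n'}$ satisfies
$$f_n(a_i)<a_j\quad\text{whenever }i,j\le n\text{ and }a_i<a_j.$$
If $a<a_i<a_j$, then $a<f_n(a)<a_j$ for large $n$. So $f_n(a)\to a$ for every $a$. Each replacement map commutes with $f_n$ for large $n$, and Lemma 5 gives a scale $V$.

The range of $V$ is an interval that a nonzero translation maps onto itself, so it is $\mathbb R$. Take $v,c,u$ from Lemmas 7 and 8.

*Step 2: The perturbation depends only on support size.* By Axiom 8, a mixture of two lotteries with the same support is ranked between them. By induction, an average of finitely many such lotteries is ranked between the best and the worst.

Fix a tree with $k$ branches. Assign its probabilities to $k$ distinct prizes in each of the $k$ cyclic orders. The average of these lotteries is uniform. Now let all the prizes tend to $x^0$ while staying distinct. Every branch utility tends to zero, so in the limit the cost of the uniform tree is bounded on both sides by the cost of the given tree. Hence $c(P)=\kappa(|\operatorname{supp}P|)$ for some $\kappa$.

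*Step 3: Large branches are linear.* For $x\ne x^0$, the lottery $\frac34\delta_{x^0}+\frac14\delta_x$ has value $\frac14u(x)-\kappa(2)$. Axiom 7 and $V(L)=\mathbb R$ therefore give $u(X)=\mathbb R$.

Fix $p\in[1/2,1)$ and $x\in X$. Choose prizes $s,t$ with $u(s)=u(x)-1$ and $u(t)=u(x)+1$, and let
$$P=p\delta_x+\tfrac{1-p}2(\delta_s+\delta_t),\qquad Q=\tfrac13(\delta_x+\delta_s+\delta_t).$$
Mix each of them equally with a new prize $z$. By Lemma 8, both mixtures have value $\frac12u(x)+v(\frac12,z)-\kappa(4)$. Axiom 8 gives $P\sim Q$, that is,
$$v(p,x)+(1-p)u(x)-\kappa(3)=u(x)-\kappa(3).$$
Thus $v(p,\cdot)=pu$ for every $p<1$. Setting $\varphi(u(x))=V(\delta_x)$ defines a continuous strictly increasing surjection and completes the representation.

*Step 4: The axioms are necessary.* Assume the representation. On each fixed tree, $V$ is a continuous strictly increasing function of expected utility, which gives Axiom 4. Axioms 1, 2, and 5 follow as in the proof of Proposition 3. Axiom 7 follows from surjectivity of $\varphi$ when $\alpha=0$. When $\alpha>0$ it follows from surjectivity of $u$, by choosing prizes outside $\operatorname{supp}P$. Finally, distinct lotteries with the same support are nondegenerate, and mixing both with $R$ multiplies their difference in value by $\alpha$. This gives Axiom 8. ∎
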